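\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{Thm}[defn]{Theorem}
\newtheorem{Prop}[defn]{Proposition}
\newtheorem{Lem}[defn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Geography of bilinearized LCH via two-copies]{Geography of bilinearized Legendrian contact homology via two-copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgeois and Galant determined the Poincar\'e polynomials of bilinearized Legendrian contact homology for connected Legendrian submanifolds with two non DGA homotopic augmentations. We give a simpler proof of their realization theorem, in all dimensions. We start from the two-copy of a sphere, whose homology has rank two for a reason that does not depend on the sphere. We then add small components, whose contribution is read off from the horizontal tangencies of their fronts.
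\end{abstract}

\maketitle

\section{Introduction}

Consider a closed $n$-dimensional Legendrian submanifold $\Lambda \subset J^1(M)$ with vanishing Maslov class. Its Reeb chords generate the Chekanov-Eliashberg DGA $(\A(\Lambda),\partial)$ over $\Z_2$, see~\cite{C,EESu}. From two augmentations $\ve_1,\ve_2$ of this DGA, Bourgeois and Chantraine~\cite{BC} built the bilinearized Legendrian contact homology $LCH^{\ve_1,\ve_2}(\Lambda)$. The geography problem asks which Poincar\'e polynomials it can have. For DGA homotopic augmentations, the answer follows from the work of Bourgeois, Sabloff and Traynor~\cite{BST} and of Dimitroglou Rizell~\cite{DR}. The remaining case was solved by Bourgeois and Galant~\cite{BG}. Their result has since been extended to links by Strako\v{s}~\cite{St}, and to integer coefficients for $n=1$ by Bourgeois and Connolly~\cite{BCo}. The purpose of this article is to simplify its proof.

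The two cases are distinguished by the map $\tau_n$ in the duality exact sequence~\eqref{eq:dual}. The following criterion from~\cite{BG} is reproved along the way.

\begin{Thm}\label{thm:A}
If $\Lambda$ is connected and horizontally displaceable, then the map $\tau_n : LCH_n^{\ve_1,\ve_2}(\Lambda) \to H_n(\Lambda)$ is onto exactly when $\ve_1$ and $\ve_2$ are DGA homotopic.
\end{Thm}

Our main object is the geography theorem of~\cite{BG}. The notion of bLCH-admissible polynomial is recalled in Definition~\ref{def:adm}.

\begin{Thm}\label{thm:B}
Let $M$ be a manifold of dimension $n \ge 1$. Every bLCH-admissible Laurent polynomial is the Poincar\'e polynomial of $LCH^{\ve_1,\ve_2}(\Lambda)$ for some closed, connected Legendrian submanifold $\Lambda \subset J^1(M)$ and some augmentations $\ve_1,\ve_2$ that are not DGA homotopic.
\end{Thm}

The version for spheres is obtained as Theorem~\ref{thm:sphere}.

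The proof in~\cite{BG} computes the bilinearized differential of the $2N$-copy of the unknot and follows Morse flow trees through doubled connected sums. It then links the result with unknots, imports the examples of~\cite{BST}, and analyses a new kind of handle attachment. We keep two of its ideas: a stack of sheets paired alternately by the two augmentations, and unknots linked with this stack. The simplification comes from three observations.
\begin{enumerate}
\item The link containing the stack is the two-copy of a sphere. Once the shortest chord is augmented on one side, all long chords of a two-copy cancel in pairs, so the differential of the sphere is never needed (Proposition~\ref{prop:double}).
\item The same kind of cancellation shows that a small component placed across the stack contributes one generator for each horizontal tangency inside the stack (Proposition~\ref{prop:probe}). This single rule produces all the exponents.
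\item The components can be merged at the very end by ordinary surgeries and their inverses. Their effect follows from a dimension count (Propositions~\ref{prop:sum} and~\ref{prop:pinch}).
\end{enumerate}
No result of~\cite{BG} or~\cite{BST} is used. The formula for the DGA of a two-copy is known for $n=1$, see~\cite{Mi,NRSSZ}. In higher dimensions, the parts of it underlying duality and the unit of the augmentation category are treated in~\cite{EESa,BC,EL,Liu}. We derive the form that we need. The first observation is a counterpart of Guillermou's doubling of sheaves~\cite{Gu}, and the inverse surgery extends the pinch move of~\cite{EHK}.

Section~\ref{sec:lch} recalls the general results we rely on and describes two-copies. Section~\ref{sec:fund} contains the proof of Theorem~\ref{thm:A} and the two ways of merging components. Theorem~\ref{thm:B} is proved in Section~\ref{sec:geog}.

\section{Bilinearized Legendrian contact homology and two-copies}\label{sec:lch}

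Our Legendrian submanifolds are closed and carry a Maslov potential $\mu$. A Reeb chord $c$ goes up from one sheet of the front to another, over a critical point of their height difference. We write $\ell(c)$ for its length and $\operatorname{ind}(c)$ for the Morse index of this critical point, so that
\begin{equation}\label{eq:deg}
|c| = \mu(\text{end of } c) - \mu(\text{start of } c) + \operatorname{ind}(c) - 1 .
\end{equation}
The coefficient of $b_1\cdots b_k$ in $\partial a$ counts rigid holomorphic disks in $T^*M$ with boundary on the Lagrangian projection, a positive corner at $a$ and negative corners at the $b_i$. Their area is $\ell(a)-\sum \ell(b_i)$. We order the letters so that the word is a path from the component where $a$ starts to the component where $a$ ends. The opposite convention would only exchange $\ve_1$ and $\ve_2$. Translating a component vertically does not move the Lagrangian projection. It therefore preserves this coefficient, as long as none of the chords $a, b_1,\dots,b_k$ is reversed.

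The differential $\partial^{\ve_1,\ve_2}$ on the span $C(\Lambda)$ of the chords is obtained by replacing each word with
$$
\sum_i \ve_1(b_1\cdots b_{i-1})\, b_i\, \ve_2(b_{i+1}\cdots b_k).
$$
Its homology is $LCH^{\ve_1,\ve_2}(\Lambda)$, with Poincar\'e polynomial $P_{\Lambda,\ve_1,\ve_2}$.

A derivation is a linear map $H:\A(\Lambda)\to\Z_2$ with $H(ab)=\ve_1(a)H(b)+H(a)\ve_2(b)$. The augmentations are DGA homotopic, written $\ve_1\sim\ve_2$, if $\ve_1+\ve_2=H\circ\partial$ for a derivation $H$ of degree $1$. This is an equivalence relation~\cite[Lemma~26.3]{FHT}. Both sides of this equation are derivations. Moreover, derivations correspond bijectively to linear forms on $C(\Lambda)$, with $H\circ\partial$ corresponding to $H\circ\partial^{\ve_1,\ve_2}$. Hence, as observed in~\cite{Ka,BG},
\begin{equation}\label{eq:htpy}
\ve_1\sim\ve_2 \iff \ve_1+\ve_2 \text{ vanishes on } LCH_0^{\ve_1,\ve_2}(\Lambda).
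\end{equation}

Besides the foundations of the theory~\cite{EESu,DR2,EHK}, we use three general results.

\smallskip\noindent
\emph{Duality}~\cite{EESa}, \cite[Theorem~1.5]{BC}. If $\Lambda$ is horizontally displaceable, as it always is in $J^1(\R^n)$, there is an exact sequence
\begin{equation}\label{eq:dual}
\cdots\to LCH^{\ve_2,\ve_1}_{n-k-1}(\Lambda)^* \to LCH_k^{\ve_1,\ve_2}(\Lambda)\xrightarrow{\tau_k} H_k(\Lambda)\to LCH^{\ve_2,\ve_1}_{n-k}(\Lambda)^*\to\cdots
\end{equation}
The map $\tau$ is defined using the two-copy of $\Lambda$ described below, with $\ve_i$ on the $i$th copy. It is the part of the linearized differential that sends long chords from the first copy to the second one to short chords.

\smallskip\noindent
\emph{Surgery}~\cite[Theorem~1.1]{DR}. An ambient $k$-surgery along a small isotropic disk, $0\le k\le n-1$, turns $\Lambda$ into a Legendrian $\Lambda_S$ with one new chord $c_S$, of degree $n-k-1$. It induces a surjective DGA morphism $\A(\Lambda_S)\to\A(\Lambda)$, whose kernel is generated by $c_S$ if $k<n-1$ and by $c_S-1$ if $k=n-1$. Augmentations of $\Lambda$ are thus the same as augmentations of $\Lambda_S$ that vanish on this kernel. For any two of them we get an exact sequence of bilinearized complexes
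\begin{equation}\label{eq:surg}
0\to\Z_2\, c_S\to C(\Lambda_S)\to C(\Lambda)\to 0 .
\end{equation}
After an isotopy supported near an arc, any two components can be joined by a $0$-surgery over which $\mu$ extends. Indeed, the Maslov index of the handle can be adjusted by twisting the framing of the arc, or for $n=1$ by adding zigzags and changing the side on which the arc arrives.

\smallskip\noindent
\emph{Flow trees}~\cite[Theorem~1.1]{E}. For a front whose only singularities are cusp edges, and for suitable auxiliary choices, rigid disks correspond to rigid Morse flow trees. We only use this for a chord of Morse index $1$, when the only relevant trees are its two descending flow lines, so that the count is $0$. Each time, this count is detected by the homology of a complex of rank two or by the existence of an augmentation. It is therefore independent of the auxiliary choices. For $n=1$, the two disks are visible in the Lagrangian projection.

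\smallskip
All the nonzero counts that we need come from the next lemma.

\begin{Lem}\label{lem:tri}
Let $a,b,c$ be chords that persist along a Legendrian isotopy $\Lambda_t$, $0\le t\le1$, and let $A_t=\ell(a)-\ell(b)-\ell(c)$. Assume the following.
\begin{enumerate}
\item[(i)] No nonconstant holomorphic disk of area at most $A_t$ has a single corner, or has two corners one of which is $a$, $b$ or $c$.
\item[(ii)] For $t=1$, there are three sheets $f_1<f_2<f_3$ such that $b$, $c$, $a$ are critical points of $f_2-f_1$, $f_3-f_2$, $f_3-f_1$ over the same point. One of $b$, $c$ has Morse index $0$, and the other has the same index as $a$.
\end{enumerate}
Then $bc$ has coefficient $1$ in $\partial a$ for $\Lambda_0$.
\end{Lem}

By Stokes' theorem, the area of a disk as in (i) is the length of a pure chord, or the sum or difference of the lengths of two chords joining the same components. So (i) can be checked by comparing lengths.

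\begin{proof}
Follow the triangles with corners $a,b,c$ along the isotopy, for a generic path of almost complex structures. A broken triangle is a tree of disks, and some leaf of this tree carries at most one of the three corners. Such a leaf is nonconstant, which contradicts (i) or exactness. Hence the count does not depend on $t$.

For $t=1$ the area vanishes, so the only triangle is constant. One of the Hessians is definite, so we can diagonalize them simultaneously, and we take the standard complex structure in these coordinates. The three tangent planes become products of lines. The condition on the indices says that the three lines have the same cyclic order in every factor. The linearized operator, which has index $0$ by~\eqref{eq:deg}, is then a sum of $n$ Cauchy-Riemann operators on line bundles over the disk, each of index $0$. These are invertible, so the count is $1$.
\end{proof}

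Let $K\cup G$ be a generic Legendrian link, where $G$ may be empty. Choose a positive Morse function $f$ on $K$ with one local minimum on each component. We require its values at the endpoints of chords to be smaller than all its other critical values. Set $K_1=K$, and let $K_2$ be the push-off of $K$ by the $1$-jet of $\eta_0 f$, for small $\eta_0>0$, with Maslov potential raised by $1$. We call $K_1\cup K_2$ the \emph{two-copy} of $K$.

Each chord of $K\cup G$ has several \emph{lifts} to $K_1\cup K_2\cup G$, obtained by choosing a copy for each of its endpoints on $K$. These are the long chords. There is also one short chord from $K_1$ to $K_2$ for each critical point of $f$, with degree equal to its Morse index. We write $m$ for the short chord at the minimum on the relevant component.

\begin{Prop}\label{prop:copy}
Let $\tilde c$ be a lift of a chord $c$. Up to words containing a short chord of positive degree, $\partial\tilde c$ is the sum of
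\begin{enumerate}
\item[(a)] all lifts of the words of $\partial c$ that are paths with the same ends as $\tilde c$,
\item[(b)] the word $m\,\tilde c'$ if $\tilde c$ starts on $K_1$, where $\tilde c'$ is $\tilde c$ with its start moved to $K_2$,
\item[(c)] the word $\tilde c''\,m$ if $\tilde c$ ends on $K_2$, where $\tilde c''$ is $\tilde c$ with its end moved to $K_1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Consider a word of degree $|\tilde c|-1$ made of long chords and of $k$ letters $m$. Deleting the letters $m$ and projecting gives a word $\mathbf b$ for $K\cup G$ with $|c|-|\mathbf b|-1=-k$. Let $\eta_0\to0$, as in~\cite[Theorem~3.6]{EESa}. The corresponding disks converge to trees of disks on $K\cup G$, joined at corners or at necks where the two copies collapse onto one sheet. Whatever lies beyond such a neck has no positive corner. By Stokes' theorem it is constant and has no corner at a long chord. The limit is therefore a broken disk with word $\mathbf b$, of expected dimension $-k$.

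By regularity there are two possibilities. In the first one, $k=0$ and the limit is a rigid disk. The implicit function theorem then gives exactly one nearby disk for each lift of $\mathbf b$, which accounts for (a).

In the second one, the limit is constant, so $\mathbf b=c$ and $k=1$, and the word is as in (b) or (c). Apply Lemma~\ref{lem:tri} to an isotopy of $f$ that moves the minimum to the relevant endpoint $p$ of $c$ while decreasing $f(p)$. The area $A_t$ is $\eta_0(f(p)-\min f)+O(\eta_0^2)$. This is smaller than the lengths of the chords of $K\cup G$ and than their differences. By the choice of $f$, it is also smaller than the gap between $\ell(m)$ and the lengths of the other short chords. Hence the coefficient is $1$.
\end{proof}

\section{Fundamental classes and surgeries}\label{sec:fund}

In this section $\Lambda$ is horizontally displaceable and equipped with two augmentations. We define
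$$
D(\Lambda)=\dim LCH_n^{\ve_1,\ve_2}(\Lambda)-\dim LCH_{-1}^{\ve_2,\ve_1}(\Lambda).
$$

\begin{Prop}\label{prop:D}
The number $D(\Lambda)$ is the rank of $\tau_n$. It is also the dimension of the cokernel of the map $LCH_0^{\ve_2,\ve_1}(\Lambda)\to H_0(\Lambda)$ induced by
\begin{equation}\label{eq:tau0}
c\mapsto \ve_1(c)\,[\text{start of }c]+\ve_2(c)\,[\text{end of }c].
\end{equation}
\end{Prop}

\begin{proof}
The sequence~\eqref{eq:dual} and its analogue for $(\ve_2,\ve_1)$ contain the exact pieces
\begin{gather*}
0\to LCH_{-1}^{\ve_2,\ve_1}(\Lambda)^*\to LCH_n^{\ve_1,\ve_2}(\Lambda)\xrightarrow{\tau_n}H_n(\Lambda),\\
LCH_0^{\ve_2,\ve_1}(\Lambda)\xrightarrow{\tau_0}H_0(\Lambda)\to LCH_n^{\ve_1,\ve_2}(\Lambda)^*\to LCH_{-1}^{\ve_2,\ve_1}(\Lambda)\to0 .
\end{gather*}
Here $\tau_0$ is given by the terms (b) and (c) of Proposition~\ref{prop:copy}, which yield~\eqref{eq:tau0}. It remains to count dimensions.
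\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
When $\Lambda$ is connected, the map~\eqref{eq:tau0} is $\ve_1+\ve_2$. By~\eqref{eq:htpy}, its cokernel has dimension $1$ if $\ve_1\sim\ve_2$, and $0$ otherwise.
\end{proof}

We now describe two ways of merging components.

\begin{Prop}\label{prop:sum}
Suppose that $\Lambda$ has $k+1$ components, that $\ve_1\not\sim\ve_2$ and that $D(\Lambda)\ge k$. Join the components by $k$ ambient $0$-surgeries. Then the induced augmentations are not DGA homotopic, and their Poincar\'e polynomial is $P_{\Lambda,\ve_1,\ve_2}-k\,t^n$.
\end{Prop}

\begin{proof}
By~\eqref{eq:surg}, each surgery changes the polynomial by $-t^n$ or by $+t^{n-1}$, and preserves $LCH_{-1}^{\ve_2,\ve_1}$. So $D$ drops by $1$ in the first case and is unchanged in the second one. The map induced on $LCH_0^{\ve_1,\ve_2}$ is onto, so the augmentations remain non homotopic by~\eqref{eq:htpy}. At the end $D=0$ by Theorem~\ref{thm:A}. The first case must therefore occur every time.
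\end{proof}

\begin{Prop}\label{prop:pinch}
Let $G_1,\dots,G_k$ be components of $\Lambda$, and suppose that there is a unique shortest chord $\gamma_i$ starting on $G_i$. Assume that each $\gamma_i$ ends outside $G_1\cup\dots\cup G_k$, has Morse index $0$ and satisfies $\ve_1(\gamma_i)=\ve_2(\gamma_i)=1$. Assume also that the classes $[\gamma_i]\in LCH_0^{\ve_1,\ve_2}(\Lambda)$ are linearly independent.

Then there is a Legendrian with $k$ fewer components, carrying two augmentations with Poincar\'e polynomial $P_{\Lambda,\ve_1,\ve_2}-k$ and with the same $D$. If $\ve_1\not\sim\ve_2$, these augmentations are not DGA homotopic.
\end{Prop}

\begin{proof}
Translate the $G_i$ upwards until the $\gamma_i$ are much shorter than all other chords. This does not change the DGA. In suitable local coordinates, the sheets joined by $\gamma_1$ are $z=\pm(\lambda+|x|^2)$ with $\lambda$ very small. Inside a small ball, replace them with $z=\pm\psi(|x|)$ for $|x|\ge\rho$, where $\psi(s)=(s-\rho)^{3/2}$ near $s=\rho$ and $\psi'(s)>0$ for $s>\rho$. This joins the two sheets along a cusp edge, removes $\gamma_1$ and creates no chord. The Maslov potential extends by~\eqref{eq:deg}, since $|\gamma_1|=0$.

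The ambient $(n-1)$-surgery along the disk $\{|x|\le\rho,\ z=0\}$ gives back $\Lambda$, up to a local isotopy that creates no chord and turns $\gamma_1$ into $c_S$. The DGA maps of this isotopy and of this surgery send paths to paths with the same ends, and increase lengths at most by a bounded factor. They can therefore only send $\gamma_i$ to a multiple of itself, except that the surgery map sends $\gamma_1$ to $1$. Given their kernels, the first map fixes every $\gamma_i$ and the second one fixes $\gamma_2,\dots,\gamma_k$.

Thus both augmentations descend, and by~\eqref{eq:surg} the bilinearized complexes are divided by $\gamma_1$. Repeating this for $\gamma_2,\dots,\gamma_k$, we subtract $k$ from the polynomial and leave $LCH_{-1}^{\ve_2,\ve_1}$ unchanged. A DGA homotopy between the new augmentations would pull back to one between $\ve_1$ and $\ve_2$.
\end{proof}

\section{Realization of the geography}\label{sec:geog}

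We work in $J^1(\R^n)$. This is enough for Theorem~\ref{thm:B}: after rescaling, a Legendrian fits over a chart of $M$, and its chords are so short that all disks stay over this chart by monotonicity.

\subsection{Decomposition of bLCH-admissible polynomials}

\begin{defn}[\cite{BG}]\label{def:adm}
A Laurent polynomial $P$ is bLCH-admissible if $P=q+p$, where $q$ and $p$ have nonnegative integral coefficients and satisfy the following conditions. First, $q$ is a polynomial with $q(0)=1$ and $\deg q\le n-1$. Second, $p(-1)$ is even when $n=1$, and $p(-1)\le\frac12(1-q(-1))$ when $n=2$.
\end{defn}

Theorem~\ref{thm:B} prescribes only the sum $P$, so we are free to regroup its terms.

\begin{Lem}\label{lem:blocks}
If $P$ is bLCH-admissible, then $P-1$ is a sum of terms of the forms
\begin{enumerate}
\item[(A)] $t^v+t^{v'}$, where $v+v'$ is odd or $n$ is odd,
\item[(B)] $t^w$, where $n\ge3$, or $n=2$ and $w$ is odd.
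\end{enumerate}
\end{Lem}

\begin{proof}
The coefficients of $P-1$ are nonnegative, which settles the case $n\ge3$. If $n=1$, then $P-1=p$ and the sum of its coefficients is even. If $n=2$, write $q=1+at$. Then $P(-1)-1=p(-1)-a\le-a/2\le0$, so each even monomial of $P-1$ can be paired with an odd one.
\end{proof}

\subsection{Basic example: the two-copy of a sphere}

Let $K$ be a Legendrian sphere with an augmentation $\ve$, and let $u:C_1(K)\to\Z_2$ be a cocycle for $\partial^{\ve,\ve}$. Form the two-copy using a function $f$ with two critical points. The short chords are $m$ and $\overline m$, of degrees $0$ and $n$. The lift $c_{ij}$ of $c$ from $K_i$ to $K_j$ has degree $|c|+j-i$. Define
$$
\ve_L(c_{ii})=\ve_R(c_{ii})=\ve(c),\qquad \ve_L(c_{21})=u(c),\qquad \ve_R(m)=1,
$$
and let all other values on chords be $0$.

\begin{Prop}\label{prop:double}
The maps $\ve_L$ and $\ve_R$ are augmentations, and $m,\overline m$ form a basis of $LCH^{\ve_L,\ve_R}(K_1\cup K_2)$.
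\end{Prop}

\begin{proof}
We have $\partial m=\partial\overline m=0$ for reasons of length and degree, except that for $n=1$ there are two cancelling strips from $\overline m$ to $m$. By Proposition~\ref{prop:copy}, both maps send $\partial c_{ii}$ to $\ve(\partial c)=0$, while
$$
\ve_L(\partial c_{21})=u(\partial^{\ve,\ve}c)=0,\qquad \ve_R(\partial c_{12})=\ve(c)+\ve(c)=0 .
$$
In the remaining cases every word contains a letter that is not augmented. So $\ve_L$ and $\ve_R$ are augmentations.

Modulo $m$, $\overline m$ and lifts of chords shorter than $c$, only the term (c) contributes to $\partial^{\ve_L,\ve_R}$. It gives $c_{i2}\mapsto c_{i1}$ for $i=1,2$. Hence the quotient by $m$ and $\overline m$ is acyclic.
\end{proof}

\subsection{A two-copy with a stack of sheets}

Fix $N\ge1$. Let $U$ be a standard Legendrian unknot whose front contains a piece of $\{z=0\}$ around the origin, with its only chord lying elsewhere. Let $g_0\ge0$ be a small Morse function on $U$ with two critical points, equal to $\kappa|x|^2$ near the origin. Let $\chi$ be a bump function on $U$, supported near the origin and equal to $1$ in a smaller neighborhood. For $1\le i\le N$ and small $\sigma>0$, let $U_i$ be the push-off of $U$ by $ig_0+(2i-1)\sigma\chi$.

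Above a small ball $B\subset T^*\R^n$ centered at the origin, this link consists of the sheets
$$
z=(2i-1)\sigma+i\kappa|x|^2,\qquad 1\le i\le N,
$$
to which we give the Maslov potentials $2i-1$. The chord $b_i$ from sheet $i$ to sheet $i+1$ has degree $1$ and length $2\sigma$. All other chords between these sheets have degree at least $3$.

The Lagrangian projections of the sheets are transverse planes that do not depend on $\sigma$. By monotonicity there is $\hbar>0$, independent of $\sigma$, such that any disk of area less than $\hbar$ that meets $\frac12B$ stays in $B$. This remains true if we add components above $\frac12B$. For such disks, the sheets behave as separate components. We refer to this property as \emph{locality}.

\begin{Lem}\label{lem:stack}
For small $\sigma$, there is a Legendrian sphere $K$ that coincides with $\bigcup U_i$ above $B$ and has no chord shorter than $2\sigma$. It carries an augmentation $\ve$ and a cocycle $u$ with $u(b_i)=1$ for all $i$.
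\end{Lem}

\begin{proof}
The map vanishing on all chords is an augmentation of $\bigcup U_i$. The chords from $U_i$ to $U_{i+1}$ have degrees $1$, $n+1$ and $n+2$, and for $n=1$ the two strips from the second one to $b_i$ cancel. So the linear form equal to $1$ on the $b_i$ and to $0$ on all other chords is a cocycle.

Join the $U_i$ by $N-1$ ambient $0$-surgeries, away from $B$ and from the support of $\chi$. We obtain a sphere $K$ and an exact Lagrangian cobordism from $\bigcup U_i$ to $K$. This cobordism is a trivial cylinder above $B$ and wherever it depends on $\sigma$. It induces a DGA morphism $\Phi:\A(K)\to\A(\bigcup U_i)$, which we compute with an almost complex structure lifted from $T^*\R^n$ above $B$. A disk with positive end $b_i$ has energy $O(\sigma)$, so by locality it stays above $B$. Its projection has zero area, so it is the trivial strip. Hence $\Phi(b_i)=b_i$, and we pull back the augmentation and the cocycle by $\Phi$. The chords of $K$ outside $B$ have lengths bounded below as $\sigma\to0$.
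\end{proof}

Let $\Lambda_0$ be the two-copy of $K$, with $K_2$ translated upwards by $\sigma$. No chord is reversed, so Proposition~\ref{prop:double} applies to $\Lambda_0$. Above $B$ this link has $2N$ sheets, which we call \emph{levels}. The $i$th sheets of $K_1$ and $K_2$ are the levels $2i-1$ and $2i$, and level $r$ has Maslov potential $r$.

From now on we use the magnified coordinates $(\sigma^{-2/3}x,\sigma^{-1/3}y,\sigma^{-1}z)$. As $\sigma\to0$, level $r$ converges smoothly on compact sets to the plane $z=r$, and every chord of $\Lambda_0$ has length at least $1-o(1)$. For $1\le r<2N$, \emph{gap} $r$ is the region $r<z<r+1$.

A \emph{probe} is a connected Legendrian $G$, drawn in these coordinates, with two properties. First, the map vanishing on all its chords is an augmentation. Second, the horizontal tangencies of its front are nondegenerate, lie off the cusp edges, and have distinct non-integral heights greater than $1$. We make our choices in the following order: $N$, finitely many probes over disjoint regions, $\sigma$, a generic perturbation, and $\eta_0$. In particular, in the original coordinates the probes lie above $\frac12B$ and all chords involving them are shorter than $\hbar$.

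Each horizontal tangency $g$ of $G$ gives one chord with each level $r$. We denote it by $(g,r)$ if $g$ is below this level, and by $(r,g)$ otherwise. There are no other chords between $G$ and $\Lambda_0$. Suppose that $g$ lies in gap $r$ and has index $n-j$ as a critical point of the height. Set
\begin{equation}\label{eq:w}
d(g)=r-\mu(g)+j,\qquad
w(g)=\begin{cases} d(g) & \text{if $r$ is odd,}\\ n-1-d(g) & \text{if $r$ is even.}\end{cases}
\end{equation}
By~\eqref{eq:deg}, $w(g)$ is the degree of $(g,r+1)$ if $r$ is odd, and of $(r,g)$ if $r$ is even. We call this chord the \emph{generator of $g$}.

Extend $\ve_L$ and $\ve_R$ by zero to $\Lambda_0\cup G$. The chords from $G$ to $\Lambda_0$ and the chords from $\Lambda_0$ to $G$ then span two direct summands $X(G)$ and $Y(G)$ of the bilinearized complex. Let $X_r$ be spanned by the chords $(g,r)$, and $Y_r$ by the chords $(r,g)$.

\begin{Prop}\label{prop:probe}
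The generators of the tangencies in any one gap span a subcomplex. The sum of these subcomplexes over the odd gaps is quasi-isomorphic to $X(G)$. Moreover $Y(G)=Y'(G)\oplus Y_{2N}$ as complexes, where $Y'(G)$ is quasi-isomorphic to the sum over the even gaps.
\end{Prop}

\begin{proof}
Only words with exactly one letter involving $G$ contribute. We may compute their coefficients after translating $G$ far down for $X(G)$, or far up for $Y(G)$, and there Proposition~\ref{prop:copy} applies. By locality, the chords of $K$ that occur join sheets above $B$. On these chords $\ve$ vanishes, and $u$ is nonzero only on the $b_i$. The differential therefore preserves each $X_r$ and each $Y_r$, except for the following two kinds of maps.

The term (c) gives maps $X_{2i}\to X_{2i-1}$. They send $(g,2i)$ to $(g,2i-1)$ if this chord exists, and to $0$ otherwise.

The lifts of $b_i$ from level $2i$ to level $2i+1$ give maps $Y_{2i}\to Y_{2i+1}$ for $i<N$. The coefficient of $(2i+1,g')$ in the image of $(2i,g)$ counts triangles on $K\cup G$ with a negative corner at $b_i$. Their area is $z(g)-z(g')+o(1)$, so there are none if $g'$ is higher than $g$. If $g'=g$, apply Lemma~\ref{lem:tri} inside $B$ to the horizontal translation of $G$ that brings $g$ over the origin. The area stays $o(1)$, while the tangencies have distinct heights and the chords of $G$ have fixed lengths. So this coefficient is $1$.

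All these maps are therefore onto. The kernel of each one is spanned by the generators of the tangencies in the gap between its two levels, and its cone is quasi-isomorphic to this kernel. Now $X(G)$ is the direct sum of the cones of the first kind. Similarly, $Y(G)$ is the direct sum of $Y_1$, of the cones of the second kind, and of $Y_{2N}$. Finally, $Y_1$ contains all the chords between $G$ and level $1$. By locality it is the Floer complex of $G$ with $U_1$, which is acyclic because $G$ can be displaced horizontally.
\end{proof}

\subsection{Realization by Legendrian spheres}

Let $h=1-|x|^2$. The front $z=2h\pm h^{3/2}$ over $\{h\ge0\}$ is a standard unknot. It has one chord, of degree $n$, and two horizontal tangencies $\beta$ and $\theta$, on the lower and upper sheet. Both have index $n$. By an affine change of $z$, we place $\beta$ in a gap $r$ and $\theta$ in a gap $r'>r$. We give the lower sheet an arbitrary Maslov potential $\nu$, and we call the resulting probe a \emph{needle}.

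\begin{Lem}\label{lem:needle}
For any term $t^v+t^{v'}$ of type {\rm(A)} and $N$ large enough, there is a needle that adds $t^n+t^v+t^{v'}$ to the Poincar\'e polynomial.
\end{Lem}

\begin{proof}
Since $Y_{2N}=0$, Proposition~\ref{prop:probe} shows that a needle adds $t^n+t^{w(\beta)}+t^{w(\theta)}$. We have $d(\beta)=r-\nu$ and $d(\theta)=r'-\nu-1$. So $d(\beta)\le d(\theta)$ can be any two integers, with $r$ of either parity and $r'-r=d(\theta)-d(\beta)+1$.

If $v+v'$ is odd, take these two integers to be $v$ and $v'$, with both gaps odd. Otherwise $n$ is odd, and we take them to be $v$ and $n-1-v'$. These have the same parity, so the gaps have opposite parities. We let the odd gap be the one corresponding to $v$.
\end{proof}

\begin{Thm}\label{thm:sphere}
Let $p$ be a Laurent polynomial with nonnegative integral coefficients, with $p(-1)$ even if $n$ is odd and $p(-1)=0$ if $n$ is even. Then $1+p$ is the Poincar\'e polynomial of a Legendrian sphere with two non DGA homotopic augmentations.
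\end{Thm}

\begin{proof}
The polynomial $p$ is a sum of, say, $k$ terms of type (A). Adding the corresponding needles to $\Lambda_0$ gives a link of $k+2$ spheres with polynomial $1+p+(k+1)t^n$. The augmentations differ on the cycle $m$, so they are not homotopic.

For $(\ve_1,\ve_2)=(\ve_L,\ve_R)$, the map~\eqref{eq:tau0} vanishes on pure chords. The mixed chords augmented by $\ve_L$ start on $K_2$, and the one augmented by $\ve_R$ ends on $K_2$. So the image of this map lies in $H_0(K_2)$, and $D\ge k+1$ by Proposition~\ref{prop:D}. We conclude with Proposition~\ref{prop:sum}.
\end{proof}

\subsection{Realization by general Legendrian submanifolds}

It remains to produce the terms of type (B), so let $n\ge2$ and $1\le j\le n-1$. Let $S^j\subset\R^{j+1}\subset\R^n$ be the unit sphere, and let $(\pi_1,\dots,\pi_{j+1})$ be the nearest point projection onto it. Set $h=1-4\operatorname{dist}(\cdot,S^j)^2$. Over $\{h\ge0\}$, consider the front with the two sheets
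$$
z=2h-h^{3/2}+\eta\,\pi_1,\qquad z=2h+h^{3/2}+2\eta\,\pi_2,
$$
where $\eta>0$ is small and the last terms are cut off near the cusp edge. This is a Legendrian $S^j\times S^{n-j}$.

The lower sheet has two horizontal tangencies $\beta_0,\beta_j$, at heights $1\pm\eta$. The upper sheet has two horizontal tangencies $\theta_0,\theta_j$, at heights $3\pm2\eta$. There are two chords $c_0,c_j$, of lengths $2\pm\sqrt5\,\eta$. In each case, the subscript $i$ indicates Morse index $n-i$, so that $|c_i|=n-i$. If $|c_j|=1$, the two flow lines from $c_j$ to the cusp edge cancel. Hence the map vanishing on both chords is an augmentation.

By an affine change of $z$, we place $\beta_0$ at height $2N-\frac14$ and $\beta_j$ in the middle of gap $2N-1-k$, for some $k\ge0$. Since $\eta$ is small, $\theta_0$ and $\theta_j$ then lie above level $2N$. We give the lower sheet the Maslov potential $2N-1$, and we call the resulting probe a \emph{ring}. The generator of $\beta_0$ is $\gamma=(\beta_0,2N)$. It has degree $0$ and Morse index $0$, and it is the shortest chord starting on the ring. By~\eqref{eq:w},
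$$
w(\beta_j)=\begin{cases} j-k & \text{if $k$ is even,}\\ n-1-j+k & \text{if $k$ is odd.}\end{cases}
$$

Every exponent $w$ of type (B) arises in this way. For $w\le n-1$, take $k$ even and $j\in\{n-2,n-1\}$ with the parity of $w$. For $w\ge n$, take $k$ odd and $j\in\{1,2\}$ with the parity of $n-w$. When $n=2$, both recipes give $j=1$ because $w$ is odd. We only use rings chosen in this manner.

\begin{Prop}\label{prop:ring}
Let $\Lambda$ be the union of $\Lambda_0$ with some needles and rings. Extend $\ve_L$ and $\ve_R$ by $1$ on the chords $\gamma$ and by $0$ on the other new chords. These are non homotopic augmentations. Each ring adds $1+t^{w(\beta_j)}$ to the Poincar\'e polynomial, and the classes $[\gamma]$ are linearly independent.
\end{Prop}

\begin{proof}
No augmented chord ends on a probe. The only new words on which $\ve_L$ or $\ve_R$ could be nonzero thus consist of $\gamma$ followed by chords of $\Lambda_0$. No chord of $K$ above $B$ starts on the top sheet. By Proposition~\ref{prop:copy} and locality, such a word is therefore $\gamma$ alone, and it can only occur in $\partial(\beta_j,2N)$. Its coefficient vanishes by degree if $j>1$, and because of the two flow lines along $S^1$ if $j=1$. So we have two augmentations.

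The needles still split off as direct summands, and we discard them. The chords ending on rings span a subcomplex $Z=\bigoplus_G Z(G)$. In $C(\Lambda)/Z$, the chords of $\Lambda_0$ span the subcomplex $C(\Lambda_0)$, with quotient $\bigoplus_G X(G)$. By Proposition~\ref{prop:probe} and the previous paragraph, the homology of $X(G)$ has a basis consisting of $\gamma$ and, if $k$ is even, the generator of $\beta_j$. These chords are shorter than all chords of $\Lambda_0$, so they are cycles in $C(\Lambda)/Z$. Together with $m$ and $\overline m$, they form a basis of the homology of $C(\Lambda)/Z$. In particular, this homology lies in degrees at most $n$.

Next, $Z(G)$ contains the subcomplex $Y'(G)$. The quotient is spanned by $c_i$ and $(2N,\theta_i)$ for $i\in\{0,j\}$. By locality, the coefficient of $(2N,\theta_i)$ in $\partial^{\ve_L,\ve_R}c_i$ is that of the word $\gamma\,(2N,\theta_i)$ in $\partial c_i$. To compute it, flatten level $2N$ and rotate the linear function $\pi_1$ to $\pi_2$ if $i=0$, or to $-\pi_2$ if $i=j$. This brings the three chords over the same point. Measured before the affine change of $z$, the area decreases from $(\sqrt5-1)\eta$, respectively $(3-\sqrt5)\eta$, to $0$. Meanwhile, any disk as in condition (i) of Lemma~\ref{lem:tri} has area at least $2\eta$. So both coefficients are $1$.

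The differential of $Z(G)/Y'(G)$ thus has rank two, and this complex is acyclic. By Proposition~\ref{prop:probe}, $Z(G)$ is acyclic if $k$ is even. If $k$ is odd, its homology has rank one, in degree $w(\beta_j)\ge n$.

The connecting map from the homology of $C(\Lambda)/Z$ to that of $Z$ now vanishes for degree reasons. This gives the polynomial and the independence of the classes $[\gamma]$. It also provides a cycle $m+y$ with $y\in Z$. The augmentations differ on this cycle, so they are not homotopic by~\eqref{eq:htpy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Decompose $P-1$ into $a$ terms of type (A) and $b$ terms of type (B), using Lemma~\ref{lem:blocks}. For $N$ large enough, add the corresponding $a$ needles and $b$ rings to $\Lambda_0$. By Proposition~\ref{prop:double}, Lemma~\ref{lem:needle} and Proposition~\ref{prop:ring}, we get a link with $a+b+2$ components and two non homotopic augmentations, with Poincar\'e polynomial
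$$
P+b+(a+1)\,t^n .
$$
The image of the map~\eqref{eq:tau0} lies in the span of the classes of $K_2$ and of the rings, so $D\ge a+1$ by Proposition~\ref{prop:D}. Proposition~\ref{prop:pinch} merges the rings with $K_2$, removes the term $b$ and preserves $D$. Proposition~\ref{prop:sum} then joins the remaining $a+2$ components and removes the term $(a+1)t^n$. The result is connected, its two augmentations are not DGA homotopic, and its Poincar\'e polynomial is $P$.
\end{proof}

\end{document}
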